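\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\coal}{\mathtt{Coal}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nucr}{\nu_h^{\mathrm{cr}}}
\newcommand{\ZB}{Z^{\mathfrak{B}}}
\newcommand{\Zl}{Z^{\mathrm{loc}}}
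\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The $p$-variation of distance profiles for all $p$]{The $p$-variation of distance profiles in $\gamma$-Liouville quantum gravity for all $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance profile of a $\gamma$-Liouville quantum gravity surface with boundary records the distance from a marked point to each boundary point. Bhatia proved that for $p<d_\gamma/\gamma$, its renormalized dyadic $p$-variation converges in probability to a multiple of a subcritical boundary length measure. We find the limit for every $p>0$. Below the threshold $d_\gamma/\gamma$, the convergence holds almost surely, at a polynomial rate and uniformly in the marked point. At the threshold, the limit is the critical boundary measure. Above it, the variation converges in law to a purely atomic stable measure directed by the critical boundary measure. All the limits are non-zero. We also obtain the exact order and the limiting law of the largest increment of the profile.
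\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}
For $\gamma\in(0,2)$, $\gamma$-Liouville quantum gravity ($\gamma$-LQG) is a random geometry built from the Gaussian free field (GFF). It carries a metric \cite{DDDF20,GM21} of Hausdorff dimension $d_\gamma>2$, an area measure and a boundary length measure. One would like to know how the measures can be read off from the metric. Gwynne and Sung \cite{GS24} identified the area measure as a Minkowski content. For the boundary, Bhatia \cite{Bha25} studied the distance profile, which is the distance from a marked point viewed as a function on the boundary. He showed that its $d_\gamma/2$-variation is a multiple of boundary length, in analogy with the quadratic variation of the profile of a Brownian disk.

More generally, \cite[Theorem 1]{Bha25} states that for $\gamma'\in(0,2)$ and a fixed interior marked point, the renormalized dyadic variation of order $p=\gamma'd_\gamma/(2\gamma)$ converges in probability to a multiple of the $\gamma'$-LQG boundary measure. This covers the exponents $p<d_\gamma/\gamma$. The proof uses uniform integrability and Shamov's characterization of subcritical chaos \cite{Sha16}, neither of which is available for larger $p$. Being a compactness argument, it gives no rate.

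In this paper, we treat all $p>0$ and show that there is a freezing transition at $p=d_\gamma/\gamma$. In the range of \cite{Bha25}, we strengthen the conclusion to almost sure convergence with a rate, for all marked points at once.

\subsection{The metric and the boundary measures}
Let $h$ be the free boundary GFF on the upper half plane $\HH$ whose average over the unit semicircle vanishes. Let $D_h$ be its $\gamma$-LQG metric, extended to $\overline{\HH}$ as in \cite{HM22}. We write $\xi=\gamma/d_\gamma\in(0,1)$ and $Q=\gamma/2+2/\gamma>2$. With $h_\varepsilon(x)$ the average of $h$ over the semicircle of radius $\varepsilon$ about $x\in\RR$, the subcritical and critical boundary measures are
\begin{equation}
\label{eq:nu}
\nu_h^{\gamma'}=\lim_{\varepsilon\to0}\varepsilon^{\gamma'^2/4}e^{\gamma'h_\varepsilon(x)/2}dx\quad(0<\gamma'<2),\qquad
\nucr=\lim_{\gamma'\uparrow2}\frac{\nu_h^{\gamma'}}{\sqrt{\pi}\,(2-\gamma')}.
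\end{equation}
These limits hold in probability, and the measures have full support and no atoms; see Section \ref{sec:chaos}.

\subsection{The main result}
Fix any $\gamma'>0$ and put $p=\gamma'd_\gamma/(2\gamma)$. For $z\in\overline{\HH}$ and $0<\varepsilon\le e^{-2}$, define
\begin{equation*}
V_\varepsilon^z=\mathfrak{n}(\varepsilon)\sum_{u\in\varepsilon\ZZ}|D_h(z,u)-D_h(z,u+\varepsilon)|^p\,\delta_u,\qquad
\mathfrak{n}(\varepsilon)=
\begin{cases}
\varepsilon^{1-\gamma'Q/2+\gamma'^2/4},&\gamma'<2,\\
(\log\varepsilon^{-1})^{1/2}\varepsilon^{2-Q},&\gamma'=2,\\
\big((\log\varepsilon^{-1})^{3/2}\varepsilon^{2-Q}\big)^{\gamma'/2},&\gamma'>2.
\end{cases}
\end{equation*}
For $\gamma'<2$ and $\varepsilon=2^{-n}$, this is the measure considered in \cite{Bha25}. For a signed measure $\sigma$ and a compact interval $J$, let $\|\sigma\|_J$ be the supremum of $|\sigma(I)|$ over all intervals $I\subseteq J$.

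\begin{theorem}
\label{thm:main}
For all $\gamma\in(0,2)$ and $\gamma'>0$, there is a constant $\kappa=\kappa_{\gamma,\gamma'}\in(0,\infty)$ for which the following holds.
\begin{enumerate}
\item If $\gamma'<2$, there is a $c>0$ such that for each compact interval $J$, some constant $C$ and all $\varepsilon$,
\[
\PP\Big(\sup_{z\in\overline{\HH}}\|V_\varepsilon^z-\kappa\nu_h^{\gamma'}\|_J>\varepsilon^c\Big)\le C\varepsilon^c.
\]
In particular, along $\varepsilon=2^{-n}$, the supremum is almost surely $O(2^{-cn})$.
\item If $\gamma'=2$, then $\sup_{z\in\overline{\HH}}\|V_\varepsilon^z-\kappa\nucr\|_J\to0$ in probability as $\varepsilon\to0$, for each compact interval $J$.
\item If $\gamma'>2$, then for each $z\in\HH$, each compactly supported continuous $f\ge0$ and each bounded $\sigma(h)$-measurable random variable $\Theta$,
\[
\lim_{\varepsilon\to0}\EE\Big[\Theta\exp\Big(-\int f\,dV_\varepsilon^z\Big)\Big]=\EE\Big[\Theta\exp\Big(-\kappa\int f^{2/\gamma'}d\nucr\Big)\Big].
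\]
\end{enumerate}
For $\gamma'\le2$, with $\widehat h=h-\gamma'\log\max(|\cdot|,1)$ and $\TT_R=\{w\in\overline{\HH}:|w|=R\}$, we have
\begin{equation}
\label{eq:kappa}
\kappa=\lim_{R\to\infty}\EE\big|D_{\widehat h}(0,\TT_R)-D_{\widehat h}(1,\TT_R)\big|^p.
\end{equation}
\end{theorem}

Part (3) says that $(h,V_\varepsilon^z)$ converges in law to $(h,\sum_iw_i\delta_{x_i})$. Here, given $h$, the pairs $(x_i,w_i)$ form a Poisson process with intensity proportional to $\nucr(dx)\,w^{-1-2/\gamma'}dw$. This limit is not a function of $h$, so convergence in probability fails for $\gamma'>2$. The constant \eqref{eq:kappa} is a moment of the Busemann function of $\widehat h$; Remark \ref{rem:const} compares it with the formula in \cite{Bha25}.

When $\gamma'=\gamma$, we have $\mathfrak{n}(\varepsilon)=1$, and part (1) gives the following pathwise statement.

\begin{corollary}
\label{cor:as}
Almost surely, for all $z\in\overline{\HH}$ and all bounded intervals $I$,
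\[
\lim_{n\to\infty}\sum_{u\in2^{-n}\ZZ\cap I}|D_h(z,u)-D_h(z,u+2^{-n})|^{d_\gamma/2}=\kappa_{\gamma,\gamma}\nu_h^\gamma(I).
\]
\end{corollary}

Sending $\gamma'$ to infinity in part (3) gives the law of the largest increment.

\begin{corollary}
\label{cor:max}
There is a constant $\kappa_{\gamma,\infty}\in(0,\infty)$ such that for each $z\in\HH$, each compact interval $I$ of positive length and each $x>0$,
\[
\lim_{\varepsilon\to0}\PP\bigg(\max_{u\in\varepsilon\ZZ\cap I}|D_h(z,u)-D_h(z,u+\varepsilon)|\le\frac{x\,\varepsilon^{\xi(Q-2)}}{(\log\varepsilon^{-1})^{3\xi/2}}\bigg)=\EE\exp\big(-\kappa_{\gamma,\infty}x^{-1/\xi}\nucr(I)\big).
\]
\end{corollary}

The three regimes are those of Gaussian multiplicative chaos. The critical measure was constructed by Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV14a,DRSV14b}. Freezing was proved by Madaule, Rhodes and Vargas \cite{MRV16} and extended by Bertacco and Hairer \cite{BH25}. We use these theorems as inputs. Power variations of the critical measure itself have similar atomic limits, as shown for cascades in \cite{BKNSW14} and for Gaussian chaos by Wong \cite{Won26}. The exponent $\xi(Q-2)$ in Corollary \ref{cor:max} is known as the optimal H\"older exponent of the metric in the bulk \cite{DFGPS20}.

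An increment of the profile is not a local function of the field, so those results do not apply to it directly. The idea of localizing it through confluence of geodesics, and of then measuring distances to a semicircle, is due to \cite{Bha25}, as is the boundary confluence statement that we use. The new difficulty for $\gamma'\ge2$ is that the variation is carried by points where the field is nearly maximal. The localization error has to be small at these points, and its expectation is too large to show this. Section \ref{sec:approx} deals with this problem. We do not use the main theorem of \cite{Bha25}.

\paragraph{\textbf{Notational comments}}
We always write
\[
q=\gamma'/2,\qquad p=q/\xi,\qquad \varepsilon=e^{-t}\quad(t\ge2),
\]
so that the critical value is $q=1$. The sets $\DD_r(z)$ and $\TT_r(z)$ are the intersections of $\overline{\HH}$ with the open disk and the circle of radius $r$ about $z$, and we omit $z$ if $z=0$. We put $\A_{r,r'}=\DD_{r'}\setminus\overline{\DD}_r$ and $|f|_R=\sup_{\overline{\DD}_R}|f|$. The average of a field $\phi$ over $\TT_r$ is $\langle\phi\rangle_r$, and $|\sigma|$ is the total variation measure of $\sigma$. The letter $J$ denotes a fixed compact interval. Constants $C,c>0$ may change from line to line; $C$ may depend on $J$, but $c$ does not.

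\section{Outline of the argument}
We decompose $h$ into independent scales and let $X_t$ be the part between the lengths $1$ and $e^{-t}$. Up to a smooth factor, the increment of the profile over $[u,u+\varepsilon]$ is then close to $\varepsilon^{\xi Q}e^{\xi X_t(u)}Z^{u,t}$, where $Z^{u,t}$ is a copy of one fixed random variable $Z$.

\subsubsection*{\textbf{Section \ref{sec:ql}: The increments are quasi-local}}
We approximate $Z$, with error $e^{-cL}$, by a variable $Z_L$ that only sees lengths up to order $e^L$. The estimate is uniform over the exponential tilts that describe the field near a thick point.

\subsubsection*{\textbf{Section \ref{sec:sub}: The subcritical regime}}
Given $X_{t-L}$, the variation built from $Z_L$ is a weighted sum of finitely dependent variables. A law of large numbers, with $L$ a small multiple of $t$, gives a polynomial rate.

\subsubsection*{\textbf{Section \ref{sec:approx}: Localization at and above criticality}}
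We write $Z-Z_L$ as the sum of the differences $Z_k-Z_{k-1}$ and estimate the $k$th one conditionally on $X_{t-k}$. This costs a factor $e^{(q-1)^2k}$, which the gain $e^{-ck}$ beats if $q$ is close to $1$. All larger $q$ follow from the monotonicity of $\ell^p$ norms, because the supercritical normalizations are powers of one another.

\subsubsection*{\textbf{Sections \ref{sec:crit} and \ref{sec:super}: The critical and supercritical regimes}}
We may now keep $L$ fixed. At $q=1$, the law of large numbers still applies. For $q>1$, we couple the lattice weights with a stationary process of finite range and apply \cite{BH25}.

\subsubsection*{\textbf{Section \ref{sec:end}: Completion of the proofs}}
We restore the marked point and deduce Theorem \ref{thm:main} and Corollary \ref{cor:max}.

\section{Preliminaries}
\subsection{A white noise decomposition of the field}
Fix a smooth radial $\varrho\ge0$ on $\CC$, supported in $\{|z|<1/2\}$, with $\int\varrho^2=1$. Then $K=\varrho*\varrho$ is smooth, radial and supported in the unit disk, and $0\le K\le K(0)=1$. Let $W$ be a white noise on $\CC\times\RR$, and let $\cF_t$ be generated by its restriction to $\CC\times(-\infty,t]$. For $-\infty<a\le b\le\infty$, set
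\[
X_{a,b}(z)=\frac1{\sqrt2}\int_{\CC\times(a,b)}e^s\big[\varrho(e^s(z-y))+\varrho(e^s(\bar z-y))\big]W(dy,ds),\qquad X_t=X_{0,t}.
\]
This field has covariance $\int_a^b[K(e^s(z-w))+K(e^s(z-\bar w))]ds$. It is smooth if $b<\infty$ and is a random distribution if $b=\infty$. For real $L\ge0$, put
\[
g_L(z)=\sum_{j\ge0}\big(X_{-L-j-1,-L-j}(z)-X_{-L-j-1,-L-j}(0)\big),\qquad H=X_{0,\infty}+g_0.
\]
By scaling, the $m$th derivatives of the $j$th term have order $e^{-m(L+j)}$ for $m\ge1$. So $g_L$ is a smooth Gaussian field, and it has the law of $g_0(e^{-L}\cdot)$.

Let $F(z)=2\int_0^\infty(K(e^{-s}z)-1)ds$. Differentiating in $\log|z|$ shows that
\begin{equation}
\label{eq:b}
\int_0^\infty K(e^sz)\,ds=-\log|z|+\fb-F(z)/2
\end{equation}
for a constant $\fb$. It follows that
\begin{equation}
\label{eq:cov}
\Cov(H(z),H(w))=-\log|z-w|-\log|z-\bar w|+2\fb-F(z)-F(w).
\end{equation}
Thus $H$ is a free boundary GFF up to an additive constant, and we realize $h$ as
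\[
h=H-\langle H\rangle_1=X_{0,\infty}+\widetilde g,\qquad\widetilde g=g_0-\langle H\rangle_1.
\]

For $u\in\RR$, a change of variables in $W$ gives a white noise $W^{u,t}$ whose fields are $X_{a+t,b+t}(u+\varepsilon\,\cdot)$. If $Y$ is a function of $W$, then $Y^{u,t}$ denotes the same function of $W^{u,t}$. From the definitions, for $0\le L\le t$,
\begin{gather}
\label{eq:zoom}
h(u+\varepsilon\,\cdot)=H^{u,t}+X_t(u)+\widetilde g(u),\\
\label{eq:zoomg}
(g_L-g_t)^{u,t}=X_{t-L}(u+\varepsilon\,\cdot)-X_{t-L}(u),\qquad g_t^{u,t}=g_0(u+\varepsilon\,\cdot)-g_0(u).
\end{gather}

For $T\ge0$, define the probability measure $d\PP_T^q=\exp(qX_{-T,0}(0)-q^2T)\,d\PP$. By the Cameron--Martin theorem, the joint law of $H$ and $g_L$ under $\PP^q_T$ is that of $H+f_{0,T}$ and $g_L+f_{L,T}$ under $\PP$, where
\begin{equation}
\label{eq:shift}
f_{L,T}(z)=2q\int_L^{L\vee T}(K(e^{-s}z)-1)\,ds\le0,\qquad|\nabla f_{L,T}(z)|\le Cq\min(e^{-L},|z|^{-1}).
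\end{equation}
For $r\ge1$, we use the norms
\[
\|Y\|_r=\sup_{T\ge0,\ 0\le q'\le3/2}\big(\EE_T^{q'}|Y|^r\big)^{1/r},\qquad\|Y\|_*=\|Y\|_{3/(2\xi)}.
\]
By scaling, the Borell--TIS inequality and \eqref{eq:shift}, the variable $e^L|\nabla g_L|_{2e^L}$ has Gaussian tails, uniformly in $L$ and in these measures. Since $g_L(0)=0$, we get for every $\beta>0$ that
\begin{equation}
\label{eq:g}
\big\|e^{\beta|g_L|_R}-1\big\|_r\le C_{\beta,r}Re^{-L}\qquad\text{for }0<R\le2e^L.
\end{equation}

\subsection{Gaussian multiplicative chaos}
\label{sec:chaos}
On $\RR$, the process $X_t/\sqrt2$ is the usual approximation of the $\star$-scale invariant field with seed $K$. Define
\[
M_t^q(dx)=a_q(t)e^te^{qX_t(x)}dx,\qquad a_q(t)=\varepsilon^{qQ}\mathfrak{n}(\varepsilon)=
\begin{cases}
e^{-(1+q^2)t},&q<1,\\
t^{1/2}e^{-2t},&q=1,\\
(t^{3/2}e^{-2t})^q,&q>1.
\end{cases}
\]
We use these formulas for $M_t^q$ and $a_q(t)$ for all $t>0$. Call a positive, continuous and stationary process $\Omega$ on $\RR$ \emph{admissible} if $\sup_{[0,1]}(\Omega+\Omega^{-1})$ has all moments, and its restrictions to sets separated by more than some fixed distance are independent.

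\begin{proposition}
\label{prop:gmc}
The following statements hold.
\begin{enumerate}
\item \textup{(Kahane; see \cite[Chapter 3]{BP24}.)} If $q<1$, then $M_t^q$ converges a.s.\ to a measure $M^q$ with $\EE M^q(I)=|I|$. For $1<r<q^{-2}$ and intervals with $|I|\le1$, we have $\EE M^q(I)^r\le C|I|^{1+(r-1)(1-q^2r)}$.
\item \textup{(\cite{DRSV14a,DRSV14b}, \cite[Section 3]{Pow21}.)} The measures $M_t^1$ converge in probability to a locally finite measure $M^1$ with full support and no atoms. Also, $M^q/(2\sqrt\pi(1-q))\to M^1$ in probability as $q\uparrow1$.
\item \textup{(\cite{MRV16} for $\Omega\equiv1$, and \cite[Theorem C]{BH25}.)} Let $q>1$, and let $\Omega$ be admissible and independent of $W$. There is a finite constant $c_\Omega\ge0$, positive if $\Omega\equiv1$, such that for all compactly supported continuous $f\ge0$,
\[
\lim_{t\to\infty}\EE\exp\Big(-\int f(x)\Omega(e^tx)M_t^q(dx)\Big)=\EE\exp\Big(-c_\Omega\int f^{1/q}dM^1\Big).
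\]
\end{enumerate}
\end{proposition}

In (3), the size of the range of dependence does not matter: a dilation of the line makes it smaller than $1$ and replaces $K$ by a seed with smaller support.

By \eqref{eq:b}, the average of $X_{0,\infty}$ over $\TT_\varepsilon(x)$ has variance $2t+2\fb+o(1)$. Subcritical chaos does not depend on the approximation \cite{Sha16,Ber17}. Together with (2), this identifies the measures in \eqref{eq:nu} as
\begin{equation}
\label{eq:ident}
\nu_h^{\gamma'}=e^{q^2\fb}e^{q\widetilde g}M^q\quad(q<1),\qquad\nucr=e^{\fb}e^{\widetilde g}M^1.
\end{equation}

\subsection{The LQG metric}
We use the following facts from \cite{DDDF20,DFGPS20,GM21,HM22}, in the half plane form given in \cite[Section 3.3]{Bha25}. The internal metric $D_\phi(\cdot,\cdot;U)$ is the infimum of the lengths of paths in $U$.

\begin{proposition}
\label{prop:metric}
Let $\phi$ be $h$ plus a possibly random continuous function on $\overline{\HH}$. Then $D_\phi$ is a.s.\ a length metric on $\overline{\HH}$ inducing the Euclidean topology, and it has the following properties.
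\begin{enumerate}
\item \textbf{Locality.} For a fixed relatively open $U\subseteq\overline{\HH}$, the field $\phi|_U$ determines $D_\phi(\cdot,\cdot;U)$.
\item \textbf{Weyl scaling.} Almost surely, for all continuous $f$, the $D_{\phi+f}$-length of a path is the integral of $e^{\xi f}$ against its $D_\phi$-length.
\item \textbf{Coordinate change.} For fixed $x\in\RR$ and $r>0$, a.s.\ $D_\phi(x+r\,\cdot,x+r\,\cdot)=r^{\xi Q}D_{\phi(x+r\cdot)}$.
\item \textbf{Moments.} We have $\EE D_h(0,1;\DD_2)^r<\infty$ for $0<r<Q/\xi$.
\end{enumerate}
\end{proposition}

\subsection{Confluence and the Busemann function}
Any two points of $\overline{\HH}$ are joined by a $D_h$-geodesic \cite[Section 3.4]{Bha25}. The first statement below is the half plane version of the confluence results of \cite{GM20b,GPS22}. The second is the half plane version of \cite[Lemma 3.1]{GM20a}.

\begin{proposition}[{\cite[Propositions 16 and 8]{Bha25}}]
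\label{prop:coal}
There are $\Lambda>1$ and $\rho>0$ with the following properties.
\begin{enumerate}
\item For each $r>0$, there is an event $\coal_r$ of probability at least $\rho$, determined by $h|_{\A_{r/\Lambda,\Lambda^2r}}$ modulo constants, on which all geodesics from points of $\TT_r$ to points of $\TT_{\Lambda r}$ share a point.
\item Suppose that $\rho'>0$ and that, for $1\le j\le n$, the event $A_j$ has probability at least $\rho'$ and is determined by $h|_{\A_{\Lambda^{4j-1},\Lambda^{4j+2}}}$ modulo constants. Then $\PP(\bigcap_jA_j^c)\le Ce^{-cn}$, where $C,c$ depend only on $\rho'$ and $\Lambda$.
\end{enumerate}
\end{proposition}

For $R\ge2$, let $E_R$ be the union of the events $\coal_{\Lambda^{4j}}$ over all $j\ge1$ with $\Lambda^{4j+1}\le R$. Almost surely, $E_R$ occurs for all large $R$. A path from $\{0,1\}$ to the complement of $\DD_R$ crosses both semicircles of each of these events. So on $E_R$, there is a point $w$ such that
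\[
D_H(x,z)=D_H(x,w)+D_H(w,z)\qquad\text{for }x\in\{0,1\}\text{ and }|z|\ge R.
\]
Hence the Busemann function $\fB_H(0,1)=\lim_{z\to\infty}(D_H(0,z)-D_H(1,z))$ exists. We put
\[
\ZB=|\fB_H(0,1)|,\qquad\Zl=D_H(0,1;\DD_2),\qquad\Phi_R(\phi)=|D_\phi(0,\TT_R)-D_\phi(1,\TT_R)|.
\]
Then
\begin{equation}
\label{eq:coal}
\ZB=\Phi_R(H)=|D_H(0,z)-D_H(1,z)|\qquad\text{on }E_R,\text{ for all }|z|\ge R.
\end{equation}
By the triangle inequality, each of these three quantities is at most $\Zl$, for every $z$ and whether or not $E_R$ occurs.

\section{The increments are quasi-local}
\label{sec:ql}
The limit theorems in Sections \ref{sec:sub}--\ref{sec:super} use only the following properties of the increments.

\begin{definition}
\label{def:ql}
A function $Z\ge0$ of $W$ is \emph{quasi-local} if there are constants $C,c>0$ and random variables $Z_L$, $L=0,1,\dots$, such that
\begin{enumerate}
\item[(a)] $Z_L$ is determined by the restriction of $W$ to $\{(y,s):|y|\le5e^L,\ s\ge-L\}$,
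\item[(b)] $e^{-L/2}\le Z_L\le e^{L/2}$,
\item[(c)] $\|Z-Z_L\|_*\le Ce^{-cL}$.
\end{enumerate}
It is \emph{non-degenerate} if for each $A>0$, there is a $\delta>0$ with $\PP(Z\ge\delta\mid\cF_0)\ge\delta$ on $\{|g_0|_2\le A\}$.
\end{definition}

\begin{proposition}
\label{prop:ql}
The variables $\ZB$, $\Zl$ and $e^{\beta|g_0|_2}$, for any $\beta>0$, are quasi-local. Moreover, $\ZB$ is non-degenerate.
\end{proposition}

We first check that the moment bounds and the confluence estimate survive the tilts.

\begin{lemma}
\label{lem:tilt}
There are $C,c,\beta_0>0$ such that for all $R\ge2$,
\[
\|\Zl\|_{2/\xi}\le C,\qquad\|D_H(0,R)\|_{2/\xi}\le CR^{\beta_0},\qquad\|\Zl\ind_{E_R^c}\|_*\le CR^{-c}.
\]
\end{lemma}
\begin{proof}
Adding $f_{0,T}\le0$ can only decrease distances, so it suffices to prove the first two bounds under $\PP$. We have
\[
\Zl=e^{\xi\langle H\rangle_1}D_h(0,1;\DD_2),\qquad D_H(0,R)=R^{\xi Q}e^{\xi\langle H\rangle_R}D_{h'}(0,1),
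\]
where $h'=H(R\,\cdot)-\langle H\rangle_R$ has the law of $h$. By \eqref{eq:cov}, $\langle H\rangle_R$ is a centered Gaussian of variance $O(\log R)$. Since $Q>2$, both bounds follow from Proposition \ref{prop:metric} (4) and H\"older's inequality.

By H\"older's inequality again, the last bound follows if $\PP^{q'}_T(E_R^c)\le CR^{-c}$ uniformly in $T\ge0$ and $q'\le3/2$. Let $f=f_{0,T}$ be the corresponding shift, and let $A_j$ be the event that $\coal_r$ holds for $h+f$, where $r=\Lambda^{4j}$. Fix a smooth function $\chi$, compactly supported in $\CC\setminus\{0\}$ and equal to $1$ on $\A_{1/\Lambda,\Lambda^2}$. The event $A_j$ is unchanged if we replace $f$ by $\chi(\cdot/r)(f-f(r))$. By \eqref{eq:shift}, the Dirichlet energy of this function is bounded uniformly in $r,T,q'$. The Cameron--Martin theorem and the Cauchy--Schwarz inequality now give $\PP(A_j)\ge\rho^2/C$. We conclude by Proposition \ref{prop:coal} (2).
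\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ql}]
Each of the three variables satisfies $\|Z\|_{2/\xi}<\infty$. It therefore suffices to find $Z_L'$ satisfying (a) and (c). Indeed, the projection $Z_L$ of $Z'_L$ onto $[e^{-L/2},e^{L/2}]$ satisfies
\[
|Z-Z_L|\le|Z-Z_L'|+e^{-L/2}+Z\ind_{\{Z>e^{L/2}\}},
\]
and the last term is exponentially small in $\|\cdot\|_*$.

For $Z=e^{\beta|g_0|_2}$, take $Z'_L=e^{\beta|g_0-g_L|_2}$. For $Z=\Zl$, take $Z'_L=D_{H-g_L}(0,1;\DD_2)$ and $\beta=\xi$. In both cases, $|Z-Z'_L|\le Z(e^{\beta|g_L|_2}-1)$, so (c) follows from \eqref{eq:g}.

For $Z=\ZB$, take $Z'_L=\Phi_R(H-g_L)$ with $R=2e^{L/(2+2\beta_0)}$. By \eqref{eq:coal} and Lemma \ref{lem:tilt},
\begin{equation}
\label{eq:PhiR}
\|\ZB-\Phi_R(H)\|_*\le CR^{-c},
\end{equation}
and this bound holds for any $R\ge2$. The distances from $0$ and $1$ to $\TT_R$ only involve paths in $\overline{\DD}_R$. Weyl scaling thus gives
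\[
|\Phi_R(H)-\Phi_R(H-g_L)|\le\big(e^{\xi|g_L|_R}-1\big)\big(2D_H(0,R)+\Zl\big).
\]
By \eqref{eq:g} and Lemma \ref{lem:tilt}, the right side has norm at most $CR^{1+\beta_0}e^{-L}\le Ce^{-L/2}$. This proves (c).

For (a), note that $H-g_L=X_{-L,\infty}-X_{-L,0}(0)$ and $g_0-g_L=X_{-L,0}-X_{-L,0}(0)$. By locality, each $Z_L'$ is determined by these fields on $\DD_{4e^L}$, and hence by the noise specified in (a).

It remains to prove non-degeneracy. Let $U=\DD_2\setminus\overline{\DD}_{1/3}(1)$, and set
\[
S_1(\phi)=D_\phi(1,\TT_{1/4}(1))>0,\qquad S_2(\phi)=\sup_{w\in\TT_{1/2}(1)}D_\phi(0,w;U)<\infty.
\]
For $|z|\ge2$, we have $D_H(1,z)\ge S_1(H)+D_H(\TT_{1/2}(1),z)$ and $D_H(0,z)\le S_2(H)+D_H(\TT_{1/2}(1),z)$. So on the event $\{|g_0|_2\le A\}$,
\[
\ZB\ge S_1(H)-S_2(H)\ge e^{-\xi A}S_1(X_{0,\infty})-e^{\xi A}S_2(X_{0,\infty}).
\]
The last expression is independent of $\cF_0$, so we need only show that it is positive with positive probability. Shift $W$ by $n$ times the indicator of $\{|y-1|\le0.3,\ 5\le s\le6\}$. The shifted noise has an equivalent law. The shift does not change $X_{0,\infty}$ on $U$, and it adds a fixed positive multiple of $n$ on $\overline{\DD}_{1/4}(1)$. Thus $S_2$ is unchanged and $S_1$ is multiplied by $e^{cn}$. Taking $n$ large finishes the proof.
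\end{proof}

We now identify the constant for $q\le1$. If $Y,Y'\ge0$ have bounded norms $\|\cdot\|_*$, then
\begin{equation}
\label{eq:power}
\sup_T\EE_T^q|Y^p-Y'^p|\le C\|Y-Y'\|_*^{p\wedge1}.
\end{equation}
This follows from subadditivity if $p\le1$ and from H\"older's inequality if $p>1$. For a quasi-local $Z$, put $m_L=\EE_L^qZ_L^p$. By (a), $m_L=\EE_T^qZ_L^p$ for all $T\ge L$. Since $Z_0=1$, the norms of $Z$ and of the $Z_L$ are bounded. Hence, by \eqref{eq:power},
\begin{equation}
\label{eq:m}
m(Z):=\lim_{T\to\infty}\EE_T^qZ^p\ \text{ exists, and }\ |m(Z)-m_L|\le Ce^{-cL}.
\end{equation}

\begin{lemma}
\label{lem:const}
For $q\le1$, the limit in \eqref{eq:kappa} exists and equals $e^{-q^2\fb}m(\ZB)\in(0,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{eq:g}, there is an $A$ with $\PP_T^q(|g_0|_2\le A)\ge1/2$ for all $T$. The density of $\PP_T^q$ is $\cF_0$-measurable, so non-degeneracy gives $m(\ZB)\ge\delta^{p+1}/2>0$.

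As $T\to\infty$, we have $f_{0,T}\to qF$ locally uniformly, and $\Phi_R(H+f_{0,T})\le\Zl$. By Weyl scaling and dominated convergence, $\EE_T^q\Phi_R(H)^p\to\EE\Phi_R(H+qF)^p$. With \eqref{eq:PhiR} and \eqref{eq:power}, this gives
\[
m(\ZB)=\lim_{R\to\infty}\EE\Phi_R(H+qF)^p=\lim_{R\to\infty}\EE\big[e^{q\langle H\rangle_1}\Phi_R(h+qF)^p\big].
\]
By \eqref{eq:cov}, we have $\Var\langle H\rangle_1=2\fb-2F(1)$ and
\[
\Cov(h(z),\langle H\rangle_1)=-2\log\max(|z|,1)-F(z)+F(1).
\]
The Cameron--Martin theorem shows that the last expectation equals
\[
e^{q^2(\fb-F(1))}\EE\Phi_R(\widehat h+qF(1))^p=e^{q^2\fb}\EE\Phi_R(\widehat h)^p.\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:const}
The arXiv version of \cite{Bha25} gives the constant as $\EE|\fB_h(0,1)|^p$, with $h$ in place of $\widehat h$. That computation treats $h_r(0)$ as independent of the whole field $h(r\,\cdot)-h_r(0)$. However, $-h_r(0)$ is the average of this field over $\TT_{1/r}$. The logarithmic term in $\widehat h$ accounts for this dependence.
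\end{remark}

\section{The subcritical regime}
\label{sec:sub}
For any $q>0$ and any function $Y$ of $W$, define
\[
\mu_t[Y]=a_q(t)\sum_{u\in\varepsilon\ZZ}e^{qX_t(u)}|Y^{u,t}|^p\,\delta_u.
\]
From here until Section \ref{sec:end}, $Z$ is an arbitrary quasi-local variable. This section proves the following estimate.

\begin{proposition}
\label{prop:sub}
If $q<1$, then $\EE\|\mu_t[Z]-m(Z)M^q\|_J\le Ce^{-ct}$.
\end{proposition}

We start with two observations that hold for all $q$. First, since $X_t(u)=(X_{-t,0}(0))^{u,t}$,
\begin{equation}
\label{eq:first}
\EE\mu_t[Y](J)\le Ca_q(t)e^{(1+q^2)t}\,\EE_t^q|Y|^p.
\end{equation}
Second, for an integer $0\le L\le t/2$ and $s=t-L$, we can write
\begin{equation}
\label{eq:omega}
\mu_t[Z_L]=a_q(t)\sum_{j\in\ZZ}e^{qX_s(\varepsilon j)}\omega_j\,\delta_{\varepsilon j},\qquad\omega_j=e^{qX_{s,t}(\varepsilon j)}\big(Z_L^{\varepsilon j,t}\big)^p.
\end{equation}
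The sequence $\omega$ is stationary and independent of $\cF_s$, and its law does not depend on $t$. By Definition \ref{def:ql} (a), its restrictions to sets of indices at mutual distance at least $\ell:=\lceil11e^L\rceil$ are independent. By (b), $\EE\omega_0^r\le e^{C_rL}$ for every real $r$. For $q\le1$, we also have $\EE\omega_0=e^{q^2L}m_L$.

\begin{lemma}
\label{lem:lln}
Let $r\in(1,2]$. Let $(\eta_j)_{j\in\ZZ}$ be identically distributed, with finite $r$th moment, and independent along each residue class modulo $\ell$. Let the weights $w_j\ge0$ be independent of $(\eta_j)$. Then
\[
\EE\Big[\Big\|\sum_jw_j(\eta_j-\EE\eta_0)\delta_{\varepsilon j}\Big\|_J^r\ \Big|\ (w_j)\Big]\le C_r\,\ell^r\,\EE|\eta_0|^r\sum_{\varepsilon j\in J}w_j^r.
\]
\end{lemma}
\begin{proof}
Condition on the weights. Within one residue class, the partial sums have independent centered increments $d_j$. The von Bahr--Esseen inequality \cite{vBE65} states that $\EE|\sum d_j|^r\le2\sum\EE|d_j|^r$. Combine this with Doob's maximal inequality, and sum over the $\ell$ classes by Minkowski's inequality.
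\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Fix $r\in(1,2]$ with $\vartheta:=(r-1)(1-q^2r)>0$. Let $w_j=\varepsilon e^{qX_s(\varepsilon j)-q^2s}$ and $\sigma=\sum_jw_j\delta_{\varepsilon j}$. A Gaussian computation gives $\EE\sum_{\varepsilon j\in J}w_j^r\le Ce^{-\vartheta t}$. By \eqref{eq:first} and \eqref{eq:power}, $\EE|\mu_t[Z]-\mu_t[Z_L]|(J)\le Ce^{-cL}$. Applying Lemma \ref{lem:lln} with $\eta_j=e^{-q^2L}\omega_j$ and using \eqref{eq:m}, we obtain
\begin{equation}
\label{eq:sub1}
\EE\|\mu_t[Z]-m(Z)\sigma\|_J\le Ce^{-cL}+Ce^{CL-\vartheta t/r}.
\end{equation}

We next compare $\sigma$ with $M^q$. Write $M^q(dx)=e^{qX_s(x)-q^2s}M'(dx)$, where $M'$ is the chaos of $X_{s,\infty}$. Let $I_j=[\varepsilon j,\varepsilon j+\varepsilon)$ and $\eta'_j=\varepsilon^{-1}M'(I_j)$. These variables are independent of $\cF_s$ and independent along residue classes modulo $\ell$. Each has the law of $e^LM^q([0,e^{-L}))$, so it has mean $1$ and $r$th moment at most $Ce^{rL}$.

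For $x\in I_j$, we have $\Var(X_s(x)-X_s(\varepsilon j))\le Ce^{-2L}$. The total variation distance between two Cameron--Martin shifts of a Gaussian measure is at most the norm of the difference of the shifts. Therefore
\[
\EE|M^q(I_j)-w_j\eta'_j|\le\int_{I_j}\EE\big|e^{qX_s(x)-q^2s}-e^{qX_s(\varepsilon j)-q^2s}\big|\,dx\le C\varepsilon e^{-L}.
\]
Also, $\|M^q-\sum_jM^q(I_j)\delta_{\varepsilon j}\|_J$ is at most twice the largest mass of an $I_j$ meeting $J$. By Proposition \ref{prop:gmc} (1), this has mean at most $Ce^{-\vartheta t/r}$. Lemma \ref{lem:lln} for $(\eta_j')$ now shows that $\EE\|M^q-\sigma\|_J$ is also bounded by the right side of \eqref{eq:sub1}. Take $L=\lfloor\theta t\rfloor$ with $\theta>0$ small.
\end{proof}

\section{Localization at and above criticality}
\label{sec:approx}
In this section, $q\ge1$, and so $p>1$. With $s=t-L$, put
\[
o_j=\sup_{x\in\RR,\ |x-\varepsilon j|\le2\varepsilon}|X_s(x)-X_s(\varepsilon j)|
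\]
and
\[
\cE_{t,L}=|\mu_t[Z]-\mu_t[Z_L]|(J)+\sum_{\varepsilon j\in J}(e^{qo_j}-1)\,\mu_t[Z_L](\{\varepsilon j\}).
\]
The first term is the localization error. The second will let us replace sums by integrals.

\begin{proposition}
\label{prop:approx}
The variables $\mu_t[Z](J)$ and $\mu_t[Z_L](J)$, for $t\ge2$ and $L\le t/2$, form a tight family. Moreover,
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\EE[\cE_{t,L}\wedge1]=0.
\]
\end{proposition}

We need some uniform positive moment of $M_t^q(J)$. Bounds of this type are well known, and one follows quickly from tightness.

\begin{lemma}
\label{lem:frac}
If $0<\alpha<1/(3q)$, then $\sup_{t\ge1}\EE M_t^q(J)^\alpha<\infty$.
\end{lemma}
\begin{proof}
By stationarity, we may take $J=[0,1]$. Choose $A$ such that for all $t\ge1$ and $\tau\ge0$,
\[
\PP(M_t^q(J)>A)\le1/4,\qquad\PP\Big(\min_{[0,e^{-\tau}]}X_\tau<-\tau-A\Big)\le1/4.
\]
The first bound is possible by Proposition \ref{prop:gmc}. The second is possible because $X_\tau(0)$ has variance $2\tau$ and the oscillation of $X_\tau$ on $[0,e^{-\tau}]$ is tight, by \eqref{eq:zoomg} and \eqref{eq:g}.

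Let $n\ge1$, $e^\tau=3n$ and $J_i=e^{-\tau}[3i,3i+1]$ for $0\le i<n$. The variables
\[
\zeta_i=a_q(t)e^{t+\tau}\int_{J_i}e^{qX_{\tau,\tau+t}(x)}dx
\]
are independent copies of $M^q_t(J)$, and they are independent of $X_\tau$. As $a_q(t+\tau)\ge e^{-2q\tau}a_q(t)$, we have
\[
M_{t+\tau}^q(J)\ge e^{-2q\tau}\exp\big(q\min_{J_i}X_\tau\big)\zeta_i.
\]
Apply this with the index maximizing $\zeta_i$, which is independent of $X_\tau$. With probability at least $1/2$, we get $\max_i\zeta_i\le x_n:=Ae^{qA}(3n)^{3q}$. By independence, $\PP(M_t^q(J)>x_n)\le(\log2)/n$ for all $n$ and $t$. This proves the lemma.
\end{proof}

The main estimate concerns the seminorm $\cN_t[Y]=\mu_t[Y](J)^{1/p}$.

\begin{lemma}
\label{lem:tele}
For all $A,c_0>0$, there are $C,c,\beta>0$ such that the following holds. Let $t\ge2$ and $0\le L\le n:=\lfloor t/2\rfloor$. Let $Y,Y_L,\dots,Y_n$ be functions of $W$ such that $Y_k$ is determined by $W|_{\CC\times[-k,\infty)}$ and $\|Y-Y_k\|_*\le Ae^{-c_0k}$. Then
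\[
\EE\,\cN_t[Y-Y_L]^\beta\le Ce^{-cL}.
\]
\end{lemma}
\begin{proof}
For $q>1$, the quantity $\cN_t[Y]$ is the $\ell^p$ norm of the sequence
\[
\big((t^{3/2}e^{X_t(u)-2t})^\xi\,Y^{u,t}\big)_{u\in\varepsilon\ZZ\cap J}.
\]
This sequence does not depend on $q$, so $\cN_t[Y]$ is non-increasing in $q\in(1,\infty)$. We may therefore assume that $1\le q\le3/2$ and $(q-1)^2\le c_0/4$. Fix $0<\alpha<1/(3q)$ with $\beta:=\alpha p\le1$.

Let $L<k\le n$ and $U=Y_k-Y_{k-1}$. The variable $e^{qX_{t-k,t}(u)}|U^{u,t}|^p$ is independent of $\cF_{t-k}$. Its mean is $e^{q^2k}\EE_k^q|U|^p\le Ce^{(q^2-c_0)k}$. By the conditional Jensen inequality,
\[
\EE\,\cN_t[U]^\beta\le Ce^{\alpha(q^2-c_0)k}\,\EE\Big(a_q(t)\sum_{u\in\varepsilon\ZZ\cap J}e^{qX_{t-k}(u)}\Big)^\alpha.
\]
By stationarity, the last expectation is unchanged if all the points $u$ are translated by $v\in[0,\varepsilon]$. Average over $v$ and use concavity. With $J'=J+[0,1]$, this bounds the expectation by
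\[
\EE\Big(a_q(t)e^t\int_{J'}e^{qX_{t-k}(x)}dx\Big)^\alpha=\Big(\frac{a_q(t)e^k}{a_q(t-k)}\Big)^\alpha\EE M_{t-k}^q(J')^\alpha\le Ce^{\alpha(1-2q)k}.
\]
Here we used $k\le t/2$ and Lemma \ref{lem:frac}. Thus
\[
\EE\,\cN_t[Y_k-Y_{k-1}]^\beta\le Ce^{\alpha((q-1)^2-c_0)k}\le Ce^{-\alpha c_0k/2}.
\]
For the remainder $Y-Y_n$, the first moment bound \eqref{eq:first} is enough:
\[
\EE\,\cN_t[Y-Y_n]^p\le Ct^{3q/2}e^{(q-1)^2t}e^{-c_0t/2}\le Ce^{-c_0t/8}.
\]
Since $\cN_t[\cdot]^\beta$ is subadditive and $t\ge2L$, summing these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The averaging over translations in the last proof, with $k=0$, shows that $\cN_t[1]$ is tight. Lemma \ref{lem:tele} gives $\EE\,\cN_t[Z-Z_L]^\beta\le Ce^{-cL}$. As $Z_0=1$, the tightness claim follows. By H\"older's inequality,
\begin{equation}
\label{eq:holder}
|\mu_t[Y]-\mu_t[Y']|(J)\le p\,(\cN_t[Y]+\cN_t[Y'])^{p-1}\,\cN_t[Y-Y'].
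\end{equation}
This takes care of the first term of $\cE_{t,L}$.

For the second term, let $Y_k=Z_L\exp(\xi|g_L-g_k|_2)$ for real $k\ge L$, and let $Y=Y_t$. Then $Y_L=Z_L$, and by \eqref{eq:zoomg}, the second term is at most $\mu_t[Y](J)-\mu_t[Y_L](J)$. For $L\le k\le t$,
\[
|Y-Y_k|\le e^{L/2}e^{\xi(|g_L|_2+|g_k|_2)}\big(e^{\xi(|g_k|_2+|g_t|_2)}-1\big).
\]
So \eqref{eq:g} gives $\|Y-Y_k\|_*\le Ce^{-k/2}$, with $C$ independent of $L$ and $t$. Lemma \ref{lem:tele} and \eqref{eq:holder} complete the proof.
\end{proof}

\section{The critical regime}
\label{sec:crit}
Proposition \ref{prop:approx} lets us use the law of large numbers with $L$ fixed.

\begin{proposition}
\label{prop:crit}
If $q=1$, then $\|\mu_t[Z]-m(Z)M^1\|_J\to0$ in probability.
\end{proposition}
\begin{proof}
Fix $L$, and let $s=t-L$ and $w_j=M_s^1([\varepsilon j,\varepsilon j+\varepsilon))$. Since $M^1$ has no atoms, the convergence $M_s^1\to M^1$ is uniform over the subintervals of any compact interval. Hence, in probability as $t\to\infty$,
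\[
\max_{\varepsilon j\in J}w_j\to0,\qquad\sum_{\varepsilon j\in J}w_j^2\to0,\qquad\Big\|\sum_jw_j\delta_{\varepsilon j}-M^1\Big\|_J\to0.
\]
Let $\sigma=\sum_jw_je^{-L}\omega_j\delta_{\varepsilon j}$. Lemma \ref{lem:lln} with $r=2$ shows that $\|\sigma-m_LM^1\|_J\to0$ in probability.

The mass of $\sqrt{t/s}\,\sigma$ at $\varepsilon j$ is $a_1(t)\omega_j$ times the average of $e^{X_s}$ over $[\varepsilon j,\varepsilon j+\varepsilon)$. By \eqref{eq:omega}, it is within a factor $e^{o_j}$ of $\mu_t[Z_L](\{\varepsilon j\})$. Therefore $|\sqrt{t/s}\,\sigma-\mu_t[Z]|(J)\le\cE_{t,L}$. Send $t\to\infty$ and then $L\to\infty$, using Proposition \ref{prop:approx} and \eqref{eq:m}.
\end{proof}

\section{The supercritical regime}
\label{sec:super}
In this section, $q>1$, and we write $\mu(f)=\int f\,d\mu$.

\begin{proposition}
\label{prop:super}
There is a $\fc\in[0,\infty)$ such that for all compactly supported continuous $f\ge0$ and all bounded $\sigma(W)$-measurable $\Theta$,
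\begin{equation}
\label{eq:stable}
\lim_{t\to\infty}\EE\big[\Theta e^{-\mu_t[Z](f)}\big]=\EE\big[\Theta e^{-\fc M^1(f^{1/q})}\big].
\end{equation}
If $Z$ is non-degenerate, then $\fc>0$.
\end{proposition}

We would like to apply Proposition \ref{prop:gmc} (3) to the process $y\mapsto\omega_{\lfloor y\rfloor}$, but it is not stationary. A global random shift would make it stationary at the price of long range dependence. We instead restart the lattice at the points of a sparse Poisson process.

\begin{lemma}
\label{lem:couple}
Fix $L$ and $\delta>0$. The sequence $\omega$ can be coupled with an admissible process $\Omega$, a random set $\cG\subseteq\ZZ$ independent of $\omega$, and disjoint unit intervals $I_j\subseteq[j,j+2]$, $j\in\cG$, such that for all $i\in\ZZ$ and $y\in\RR$,
\[
\PP(i\notin\cG)\le\delta,\qquad\EE\Big|\Omega(y)-\sum_{j\in\cG}\omega_j\ind_{I_j}(y)\Big|\le\delta.
\]
\end{lemma}
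\begin{proof}
Let $N$ be large, and let $\cP$ be a Poisson process on $\RR$ of intensity $1/N$. Mark each $a\in\cP$ with an independent copy $\omega^a$ of $\omega$. Let $a(y)$ be the last point of $\cP$ in $(-\infty,y]$, and set
\[
\Omega'(y)=\begin{cases}\omega^{a(y)}_{\lfloor y-a(y)\rfloor},&y-a(y)<N^2,\\1,&\text{otherwise}.\end{cases}
\]
This process is stationary and right-continuous. Its value at $y$ is determined by the marked points in $(y-N^2,y]$, so it has finite range. On $[0,2]$, it takes at most $4(1+\#(\cP\cap[0,2]))$ values. Given $\cP$, each value equals $1$ or has the law of $\omega_0$. So $\sup_{[0,2]}(\Omega'+1/\Omega')$ has all moments. For $0<\theta<1$, the moving average $\Omega(y)=\theta^{-1}\int_y^{y+\theta}\Omega'$ is therefore admissible. We choose $\theta$, depending on $N$, so that $\EE|\Omega(y)-\Omega'(y)|\le\delta/2$.

Let $\cG$ consist of those $j$ for which $\cP\cap[j-\ell,j+2]=\emptyset$ and $j+2-a(j)<N^2$. Then
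\[
\PP(j\notin\cG)\le(\ell+2)/N+e^{-(N^2-2)/N}.
\]
For $j\in\cG$, let $I_j=a(j)+\lceil j-a(j)\rceil+[0,1)$. These intervals are disjoint and $I_j\subseteq[j,j+2]$. If $j-1$ and $j$ both lie in $\cG$, then $I_{j-1}\cup I_j\supseteq[j,j+1)$.

On $I_j$, the process $\Omega'$ is constant and equal to $\omega^{a(j)}_{j+\lceil-a(j)\rceil}$. Two indices of $\cG$ with different values of $a(\cdot)$ are more than $\ell$ apart. By the stationarity and finite range of $\omega$, the family $(\Omega'|_{I_j})_{j\in\cG}$ has, given $\cP$, the law of an independent copy of $\omega$ restricted to $\cG$. We can thus choose the coupling so that $\omega$ is independent of $\cP$ and $\Omega'=\omega_j$ on $I_j$ for all $j\in\cG$. Conditioning on $\cP$ then gives
\[
\EE\Big|\Omega'(y)-\sum_{j\in\cG}\omega_j\ind_{I_j}(y)\Big|\le2\max(1,\EE\omega_0)\,\PP(0\notin\cG).
\]
Both claims hold once $N$ is large enough.
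\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:super}]
\emph{Step 1: the approximating measures converge.}
Fix $L$ and $\delta$, and let $s=t-L$. Sample the objects of Lemma \ref{lem:couple} from their conditional law given $\omega$, using randomness independent of $W$. They are then jointly independent of $\cF_s$, and $\cG$ is independent of $W$. Define
\[
\lambda_t(dx)=a_q(t)e^te^{qX_s(x)}\Omega(e^tx)\,dx=\frac{a_q(t)e^L}{a_q(s)}\,\Omega(e^Le^sx)\,M_s^q(dx).
\]
The prefactor tends to $e^{(1-2q)L}$, and $\Omega(e^L\cdot)$ is admissible. By Proposition \ref{prop:gmc} (3), there is a constant $c_{L,\delta}$ such that
\begin{equation}
\label{eq:lambda}
\lim_{t\to\infty}\EE\big[\Theta e^{-\lambda_t(f)}\big]=\EE\big[\Theta e^{-c_{L,\delta}M^1(f^{1/q})}\big]
\end{equation}
for all $f$, when $\Theta=1$.

Next, let $\Theta=\exp(\int\chi\,dW-\frac12\int\chi^2)$ with $\chi\in C_c^\infty(\CC\times\RR)$. For all large $s$, this variable is $\cF_s$-measurable, and weighting by it adds a fixed smooth function $\varphi$ to $X_s$. This multiplies $\lambda_t$ by $e^{q\varphi}$ and $M^1$ by $e^\varphi$. So \eqref{eq:lambda} for $(\Theta,f)$ is the same as \eqref{eq:lambda} for $(1,fe^{q\varphi})$. Such variables $\Theta$ span a dense subspace of $L^1(\sigma(W))$. Hence \eqref{eq:lambda} holds for every bounded $\Theta$.

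\emph{Step 2: the approximation error is small.}
Let $J$ contain the $1$-neighbourhood of the support of $f$. Define $\lambda'_t$ like $\lambda_t$, with $\sum_{j\in\cG}\omega_j\ind_{I_j}$ in place of $\Omega$. Let $B_t$ be the $\mu_t[Z_L]$-mass of $\{\varepsilon j\in J:j\notin\cG\}$. By Lemma \ref{lem:couple},
\[
\EE\big[|\lambda_t-\lambda'_t|(J)\bigm|\cF_s\big]\le C\delta M_s^q(J),\qquad\EE[B_t\mid W]\le\delta\,\mu_t[Z_L](J).
\]
For $j\in\cG$, the mass $\lambda'_t(\varepsilon I_j)$ is within a factor $e^{qo_j}$ of $\mu_t[Z_L](\{\varepsilon j\})$. Therefore
\begin{align*}
|\lambda_t(f)-\mu_t[Z](f)|\le{}&(\sup f)\big(\cE_{t,L}+|\lambda_t-\lambda'_t|(J)+B_t\big)\\
&+\mu_t[Z_L](J)\sup_{|x-y|\le2\varepsilon}|f(x)-f(y)|.
\end{align*}
By Proposition \ref{prop:approx} and Lemma \ref{lem:frac},
\begin{equation}
\label{eq:triple}
\lim_{L\to\infty}\limsup_{\delta\to0}\limsup_{t\to\infty}\EE\big[|\lambda_t(f)-\mu_t[Z](f)|\wedge1\big]=0.
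\end{equation}
Let $c_L\in[0,\infty]$ be a limit point of $c_{L,\delta}$ as $\delta\to0$, and let $\fc\in[0,\infty]$ be a limit point of $c_L$ as $L\to\infty$. These choices do not involve $f$ or $\Theta$. For $f\ne0$, we have $M^1(f^{1/q})>0$ a.s., so the right side of \eqref{eq:stable} is continuous in $\fc\in[0,\infty]$. Thus \eqref{eq:lambda} and \eqref{eq:triple} imply \eqref{eq:stable}. The tightness of $\mu_t[Z](J)$ forces $\fc<\infty$.

\emph{Step 3: the limit is non-zero.}
Suppose that $Z$ is non-degenerate. For $u\in\varepsilon\ZZ\cap[0,1]$, consider the $\cF_t$-measurable variables
\[
v_u=t^{3/2}e^{X_t(u)-2t},\qquad G_u=|g_0^{u,t}|_2.
\]
Apply Proposition \ref{prop:approx} to the quasi-local variables $e^{\beta|g_0|_2}$, with $3/2$ and $2$ in place of $q$. This shows that $\sum_uv_u^{3/2}e^{2G_u}$ and $\sum_uv_u^2e^{3G_u}$ are tight. On the other hand, \eqref{eq:zoomg} gives
\[
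\sum_uv_u^2e^{2G_u}\ge e^{-4|g_0|_2}M_t^2([0,1]).
\]
The reciprocal of the right side is tight as $t\to\infty$, by Proposition \ref{prop:gmc} (3) and the full support of $M^1$. If no $u$ satisfies both $v_u\ge e^{-A}$ and $G_u\le A$, then
\[
\sum_uv_u^2e^{2G_u}\le e^{-A/2}\sum_uv_u^{3/2}e^{2G_u}+e^{-A}\sum_uv_u^2e^{3G_u}.
\]
Hence there is an $A$ such that, for all large $t$, such a $u$ exists with probability at least $1/2$. Take the smallest one. This choice is $\cF_t$-measurable, and $\cF_t$ plays the role of $\cF_0$ for the noise $W^{u,t}$. By non-degeneracy, $Z^{u,t}\ge\delta_0$ with conditional probability at least $\delta_0$, for some $\delta_0=\delta_0(A)>0$. So for all large $t$,
\[
\PP\big(\mu_t[Z]([0,1])\ge e^{-qA}\delta_0^p\big)\ge\delta_0/2.
\]
This rules out $\fc=0$.
\end{proof}

\section{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:max}}
\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
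Let $\mu_t^z=e^{-q\widetilde g}V_\varepsilon^z$. By \eqref{eq:zoom} and Proposition \ref{prop:metric}, almost surely for all $z\in\overline{\HH}$ and $u\in\varepsilon\ZZ$,
\[
\mu_t^z(\{u\})=a_q(t)e^{qX_t(u)}\big|D_{H^{u,t}}(z',0)-D_{H^{u,t}}(z',1)\big|^p,\qquad z'=(z-u)/\varepsilon.
\]
Take $R=\varepsilon^{-1/2}$ in \eqref{eq:coal}. Simultaneously for all $z$, we obtain
\begin{equation}
\label{eq:compare}
|\mu_t^z-\mu_t[\ZB]|(J)\le\mu_t[\Zl\ind_{E_R^c}](J)+\mu_t[\Zl]\big(J\cap\DD_{\sqrt\varepsilon}(z)\big).
\end{equation}

Suppose first that $q\le1$. By \eqref{eq:first} and Lemma \ref{lem:tilt}, the first term on the right has mean at most $Ce^{-ct}$. For every $z$, the second term is at most
\[
\|\mu_t[\Zl]-m(\Zl)M^q\|_J+m(\Zl)\sup\{M^q(I):I\subseteq J\text{ an interval},\ |I|\le2\sqrt\varepsilon\}.
\]
For $q<1$, this has mean at most $Ce^{-ct}$, by Proposition \ref{prop:sub} and the moment bound in Proposition \ref{prop:gmc} (1). For $q=1$, it tends to $0$ in probability, by Proposition \ref{prop:crit} and the absence of atoms. Now apply Propositions \ref{prop:sub} and \ref{prop:crit} to $\ZB$. We find that
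\[
\sup_{z\in\overline{\HH}}\|\mu_t^z-m(\ZB)M^q\|_J
\]
has mean at most $Ce^{-ct}$ if $q<1$, and tends to $0$ in probability if $q=1$.

Integration by parts gives $\|e^{q\widetilde g}\sigma\|_J\le\Xi\|\sigma\|_J$ for every signed measure $\sigma$, where the variable $\Xi=\sup_Je^{q\widetilde g}+\int_J|(e^{q\widetilde g})'|$ has finite mean. By \eqref{eq:ident} and Markov's inequality for each factor, (1) and (2) hold with $\kappa=e^{-q^2\fb}m(\ZB)$. The almost sure statement follows from the Borel--Cantelli lemma. Lemma \ref{lem:const} gives $\kappa>0$ and \eqref{eq:kappa}.

Now suppose that $q>1$ and $z\in\HH$. The second term in \eqref{eq:compare} vanishes once $\sqrt\varepsilon\le\operatorname{Im}z$. The first tends to $0$ in probability, by Lemma \ref{lem:tilt} and Lemma \ref{lem:tele} with $Y=\Zl\ind_{E_R^c}$, $L=\lfloor t/2\rfloor$ and $Y_L=0$. So \eqref{eq:stable} holds for $\mu_t^z$, and $\fc>0$ by Proposition \ref{prop:ql}.

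Since $\mu_t^z(J)$ is tight, \eqref{eq:stable} extends to $\sigma(W)$-measurable continuous test functions supported in $J$. To see this, approximate such a function uniformly, in probability, by random functions taking finitely many values. Use the test function $fe^{q\widetilde g}$. By \eqref{eq:ident}, this gives (3) with $\kappa=\fc e^{-\fb}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
For $u\in\varepsilon\ZZ\cap I$, let
\[
v_u=t^{3/2}\varepsilon^{2-Q}|D_h(z,u)-D_h(z,u+\varepsilon)|^{1/\xi}.
\]
Put $v_*=\max_uv_u$ and $S_q=\sum_uv_u^q$. As $\nucr$ has no atoms, we can squeeze $\ind_I$ between continuous functions in Theorem \ref{thm:main} (3). For all $q>1$ and $y>0$, this gives
\[
\lim_{\varepsilon\to0}\EE e^{-S_q/y^q}=\EE e^{-\kappa_{\gamma,2q}\nucr(I)/y}.
\]
In particular, $S_q$ and $1/S_q$ are tight as $\varepsilon\to0$. Since $S_3/S_2\le v_*\le S_2^{1/2}$, so are $v_*$ and $1/v_*$.

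For $q>2$, we have $v_*^q\le S_q\le v_*^{q-2}S_2$. Thus, for $\eta\in(0,1)$,
\[
\ind_{\{v_*\le(1-\eta)y\}}-\min\big(1,(1-\eta)^{q-2}S_2/y^2\big)\le e^{-S_q/y^q}\le\ind_{\{v_*\le(1+\eta)y\}}+e^{-(1+\eta)^q}.
\]
Take expectations and send $\varepsilon\to0$. Then send $q\to\infty$ along a sequence for which $\kappa_{\gamma,2q}$ has a limit $\kappa_{\gamma,\infty}\in[0,\infty]$. We obtain
\[
\limsup_{\varepsilon\to0}\PP(v_*\le(1-\eta)y)\le\EE e^{-\kappa_{\gamma,\infty}\nucr(I)/y}\le\liminf_{\varepsilon\to0}\PP(v_*\le(1+\eta)y).
\]
As $y$ and $\eta$ are arbitrary, $\PP(v_*\le y)$ converges to the middle expression. The tightness of $v_*$ and $1/v_*$ shows that $0<\kappa_{\gamma,\infty}<\infty$. Taking $y=x^{1/\xi}$ completes the proof.
\end{proof}

\end{document}
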